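\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pv}{p.v.}
\renewcommand{\Im}{\Imaginary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[Determinant on circle patterns]{Determinant of the Laplacian on circle patterns and its variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenyon expressed the determinant of the discrete Laplacian of an isoradial circle pattern by a local formula. We extend it to all Delaunay circle patterns on tori in the form of a variational principle. More generally, for every finite planar bipartite graph with positive weights, we prove that the logarithm of the dimer partition function is exactly the maximum of a local action on paths of perfect matchings. The maximizer is unique and encodes the law of the height at every face. For generic weights it is characterized by algebraic equations between neighbouring faces. As consequences, we obtain an exact local formula for the entropy and we integrate a discrete Ricci flow.
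\end{abstract}

\maketitle

\section{Introduction}

A circle pattern realizes a cell decomposition of a surface so that each face is inscribed in a circle. Patterns with the same intersection angles are regarded as discretely conformally equivalent, and one would like to know which parts of classical conformal geometry have exact counterparts for them. A central classical quantity is the determinant of the Laplacian. Although it is defined globally, its conformal variation is local \cite{Polyakov}, and it yields a potential for the Weil-Petersson form \cite{TZ}. In this paper we ask in what sense the determinant of the discrete Laplacian is local.

Let $G$ be a cell decomposition of a torus with Delaunay intersection angles $\Theta_e\in(0,\pi)$. The space $P(\Theta)$ of circle patterns with these angles is homeomorphic to the Teichm\"uller space of the torus, and the Weil-Petersson form is non-degenerate on it away from the Euclidean pattern \cite{Lam2021,Lam2024}. Both results rest on the discrete Laplacian
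\[
(\Delta u)_i=\sum_j c_{ij}(u_i-u_j),\qquad c_{ij}=\tfrac12(\cot\alpha_{ij}+\cot\beta_{ij})>0,
\]
where $\alpha_{ij},\beta_{ij}$ are the inscribed angles over the edge $ij$ in its two faces. Write $\Delta(z)$ for the Laplacian on functions with multipliers $z=(z_1,z_2)$. The determinant per fundamental domain is defined by
\[
\log\det\Delta:=\int_{\mathbb{T}^2}\log\det\Delta(z)\,dz,
\]
where $dz$ is the Haar probability measure on $\mathbb{T}^2=\{|z_1|=|z_2|=1\}$. It has a local expression if the pattern is \emph{isoradial}, which means that all circles have the same radius.

\begin{theorem}[\cite{Kenyon2002}, see also \cite{dT}]\label{thm:kenyon}
For an isoradial circle pattern on a Euclidean torus,
\[
\log\det\Delta=\frac2\pi\sum_{e}\Big(\Lambda(\theta_e)+\Lambda(\tfrac\pi2-\theta_e)+\theta_e\log\tan\theta_e\Big),
\]
where $\theta_e=\Theta_e/2$ and $\Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,du$ is the Lobachevsky function.
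\end{theorem}

This covers at most one point of $P(\Theta)$, and for most $\Theta$ it covers none. We remove the hypothesis. The natural setting is the dimer model, which contains the Laplacian by Temperley's bijection \cite{KPW} and is itself closely tied to circle patterns \cite{KLRR}.

Let $\Gamma$ be a finite bipartite graph embedded in the plane, with positive edge weights $\nu$. Multiple edges are allowed, and all graphs are assumed to have a perfect matching. We write $\nu(M)=\prod_{e\in M}\nu_e$ for a perfect matching $M$ and $Z=\sum_M\nu(M)$ for the partition function. We orient the edges from white to black and view matchings as $1$-chains. The difference $M'-M$ of two perfect matchings is then a disjoint union of oriented simple loops.

\begin{definition}\label{def:action}
Let $\omega(M,M')$ be the number of counterclockwise loops of $M'-M$ minus the number of clockwise loops. A \emph{path} is a piecewise constant map $t\mapsto M_t$ from $[0,1]$ to the set of perfect matchings, with finitely many jumps. Its values at the jumps are ignored. Its \emph{action} is
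\begin{equation}\label{eq:action}
\A(M):=\int_0^1\log\nu(M_t)\,dt+\iint_{0<s<t<1}\frac{\omega(M_s,M_t)}{t-s}\,ds\,dt .
\end{equation}
\end{definition}

The action is local. Indeed, $2\pi\omega$ is the total turning of the loops, so $\A$ is a sum over vertices of terms that involve only the edges at one vertex. Our main result is an exact variational principle.

\begin{theorem}\label{thm:main1}
For every finite plane bipartite graph with positive weights,
\[
\log Z=\max_{M}\A(M),
\]
where $M$ ranges over all paths. The maximum is attained by exactly one path.
\end{theorem}

Thus every path gives a lower bound for $\log Z$, and every estimate of the single-vertex terms gives an upper bound. The maximizer can be described explicitly. The \emph{height} $h_f(M)$ of a face $f$ is the winding number of $M-M_{\mathrm{ref}}$ around $f$, for a fixed perfect matching $M_{\mathrm{ref}}$. We write $\Ex$ for the expectation under the dimer measure $\nu(M)/Z$.

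\begin{theorem}\label{thm:main2}
Along the maximizer every height is non-decreasing. If $t_{f,1},\dots,t_{f,d}$ are the times at which $h_f$ increases, counted with multiplicity, then
\[
E_f(\lambda):=\Ex\big[\lambda^{h_f}\big]=\lambda^{h_f(M_0)}\prod_{j=1}^d\big(t_{f,j}+(1-t_{f,j})\lambda\big).
\]
Each edge is occupied for a total time equal to its probability, and the entropy of the dimer measure equals the double integral in \eqref{eq:action}.
\end{theorem}

In particular, the entropy is a sum over vertices of explicit functions of the laws of the heights of the adjacent faces. No joint law is needed.

For example, the $2\times4$ grid with unit weights has five perfect matchings and three bounded faces. For one of the two colourings, $E_f=(2+3\lambda)/5$ at the end faces and $E_f=(4+\lambda)/5$ at the middle one. The maximizer takes three values, for times $\frac25,\frac25,\frac15$. We have $\omega=2$ for the first two values and $\omega=1$ for the other pairs. The action is $(\log5-\frac45\log2)+\frac45\log 2=\log5$.

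Like a circle pattern, the maximizer is determined by equations between neighbouring faces. Call $\Gamma$ \emph{elementary} if it is connected, has more than one edge, and each edge lies in a perfect matching. By Theorem \ref{thm:main2} there are a lowest matching $M_-$ and a highest matching $M_+$, and we take $M_{\mathrm{ref}}=M_-$. For a bounded face $f$, let $X_f$ be the product of the weights of the edges having $f$ on their left, divided by the product for those having $f$ on their right. Put
\[
\kappa_f(M):=1-\tfrac12|\partial f|+|M\cap\partial f| .
\]
Let $\varepsilon_{fg}$ be the number of edges with $g$ on the left and $f$ on the right, minus the number with $f$ on the left and $g$ on the right. A path is \emph{simple} if it goes from $M_-$ to $M_+$ and each jump raises the height of one face by one. For such a path we put $Q_f(\lambda)=\prod(t+(1-t)\lambda)$, where $t$ runs over the jumps of $h_f$.

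\begin{theorem}\label{thm:main3}
Suppose $\Gamma$ is elementary. A simple path is the maximizer if and only if for every bounded face $f$
\begin{equation}\label{eq:local}
X_f\,\lambda^{\kappa_f(M_-)}\prod_g Q_g(\lambda)^{\varepsilon_{fg}}=-1\qquad\text{at every zero $\lambda$ of }Q_f .
\end{equation}
For all weights outside a proper algebraic subset, the maximizer is simple.
\end{theorem}

We use these equations to integrate a discrete Ricci flow, and to show that the variance of the height solves a discrete Liouville equation (Corollary \ref{cor:flow}).

Finally we return to tori. For a graph on a torus we define the action by \eqref{eq:action}, where $\omega$ counts only the contractible loops. The \emph{Temperley graph} $\Gamma$ of $G$ is the superposition of $G$ and its dual. Its white vertices are the points where an edge crosses its dual edge. The two halves of an edge $e$ have weight $c_e$ and the halves of dual edges have weight $1$. Let $\Gamma_n$ be the $n\times n$ cover of $\Gamma$.

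\begin{theorem}\label{thm:main4}
For every Delaunay angle structure $\Theta$ on a torus and every circle pattern in $P(\Theta)$,
\[
\log\det\Delta=\sup_{n\geq1}\ \sup_{M\text{ path on }\Gamma_n}\ \frac{\A(M)}{n^2}.
\]
The same formula gives the free energy $\lim n^{-2}\log Z(\Gamma_n)$ of any positively weighted bipartite cell decomposition $\Gamma$ of the torus.
\end{theorem}

In the last section, we show that the right-hand side of Theorem \ref{thm:kenyon} is the limiting action of uniformly rotating paths. For other patterns on tori, our maximizing sequences come from Theorem \ref{thm:main2} and we do not obtain a closed form for them.

Earlier extensions of Theorem \ref{thm:kenyon} treat elliptic weights \cite{BdTR} and Fock's weights on minimal graphs \cite{BCdT,BBS}. They depend on a spectral curve, which a finite graph does not have. The variational principle of \cite{CKP,KOS} is asymptotic and takes the surface tension as an input. The Bethe approximation is local and applies to finite graphs, but in general it gives only an inequality \cite{Schrijver,Gurvits}. The fact that $E_f$ has real zeros can also be derived from the Harnack property of spectral curves \cite{KOS}, and we do not claim it as new.

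Our proof uses square moves and domino shuffling \cite{EKLP,Propp}, Kuo's condensation \cite{Kuo}, and a lemma on the Hilbert transform of a type going back to Boole \cite{Boole,SW}. The pairing $\omega$ appears in the graph calculus of \cite{MOY}, and $\varepsilon$ is the Poisson structure of \cite{GK}. Equations \eqref{eq:local} have the shape of Bethe ansatz equations, and the cancellation of poles in Section \ref{sec:local} is modelled on that theory \cite{FR}.

\section{Height functions and the Hilbert transform}

We collect the basic properties of the action. If $l(e)$ and $r(e)$ are the faces on the left and on the right of an edge $e$, then
\begin{equation}\label{eq:height}
h_{l(e)}(M)-h_{r(e)}(M)=\one_{e\in M}+\text{const}.
\end{equation}
The pairing $\omega$ is antisymmetric. The integral of $1/(t-s)$ over a product of two intervals with disjoint interiors is a signed sum of terms $u\log u$, where $u$ is a difference of end points. Hence the action is finite. For a fixed sequence of matchings it is continuous in the jump times, also when some of them collide.

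Let $f$ be a bounded face whose boundary $\partial f$ is a simple cycle, oriented counterclockwise. Then $\kappa_f(M)\le1$, with equality exactly if one of $M\pm\partial f$ is a perfect matching. Passing from $M$ to $M+\partial f$ raises $h_f$ by one, multiplies the weight by $X_f$ and preserves $\kappa_f$.

\begin{lemma}\label{lem:flip}
If $M$ and $M+\partial f$ are perfect matchings, then for every perfect matching $N$
\[
\omega(N,M+\partial f)-\omega(N,M)=\kappa_f(N).
\]
\end{lemma}

\begin{proof}
Replacing an edge by a path of odd length changes neither side, so we may assume that the edges are straight. Then $2\pi\omega(N,M)$ is the sum of the turning angles of the loops at all vertices, where a vertex on no loop contributes $0$.

Let $v$ be a vertex of $f$ with interior angle $\alpha_v$. When $M$ is replaced by $M+\partial f$, its edge at $v$ sweeps across this angle. The turning angle at $v$ changes by $\pi-\alpha_v$ if the edge of $N$ at $v$ lies in $\partial f$, and by $-\alpha_v$ otherwise. The total change is $2\pi|N\cap\partial f|-(|\partial f|-2)\pi=2\pi\kappa_f(N)$.
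\end{proof}

For step functions $\rho,k$ on $[0,1]$, exchanging $s$ and $t$ gives
\begin{equation}\label{eq:swap}
\iint_{s<t}\frac{\rho(t)k(s)-\rho(s)k(t)}{t-s}\,ds\,dt=\int_0^1\rho(t)\,\pv\!\int_0^1\frac{k(s)}{t-s}\,ds\,dt .
\end{equation}
So if two paths satisfy $\tilde M_t=M_t+\rho(t)\partial f$, then Lemma \ref{lem:flip} yields
\begin{equation}\label{eq:variation}
\A(\tilde M)-\A(M)=\int_0^1\rho\, x_f\,dt,\qquad x_f(t):=\log X_f+\pv\!\int_0^1\frac{\kappa_f(M_s)}{t-s}\,ds .
\end{equation}

From now on, the variables $\lambda$ and $\zeta$ are related by $\lambda=\zeta/(\zeta-1)$. To an integer-valued step function $k$ on $[0,1]$ we associate the rational function
\begin{equation}\label{eq:bracket}
[k]:=\exp\int_0^1\frac{k(s)}{\zeta-s}\,ds=\lambda^{k(0)}\prod_{0<t<1}\big(t+(1-t)\lambda\big)^{k(t+)-k(t-)} .
\end{equation}
For an arbitrary path we put $Q_f:=[h_f(M_\bullet)]$. This agrees with the definition for simple paths. The ratio $Q_f/E_f$ does not change if a constant is added to $h_f$.

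\begin{lemma}\label{lem:boole}
Let $k:[0,1]\to\{-1,0,1\}$ be a step function, let $X>0$, and put $x(t)=\log X+\pv\int_0^1\frac{k(s)}{t-s}ds$. Then
\begin{enumerate}[(i)]
\item $kx'\geq4$ on every open interval where $k$ is a non-zero constant,
\item $[\,k\one_{x>0}\,]=\dfrac{1+X[k]}{1+X}$,
\item $\int_0^1k|x|\,dt=2\log(X^{1/2}+X^{-1/2})\int_0^1k\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an interval where $k=1$ we have
\[
x'(t)=\frac1{t(1-t)}+\int_0^1\frac{1-k(s)}{(t-s)^2}\,ds\geq4 .
\]
The case $k=-1$ is symmetric. This proves (i) and shows that $k\one_{x>0}$ is a step function.

For $\Im\zeta>0$, the exponent in \eqref{eq:bracket} has imaginary part in $(-\pi,\pi)$. Hence $R:=(1+X[k])/(1+X)$ omits $(-\infty,0]$ on the upper half plane. As a function of $\zeta$, it is real and rational, has only real zeros and poles, and equals $1$ at infinity. Writing it as a product of linear factors, we get $\log R=\int_{\mathbb{R}}\frac{m(s)}{\zeta-s}ds$ for a compactly supported step function $m$, where $\log$ is the principal branch. The boundary value of $\arg R$ is $-\pi m$.

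Outside $[0,1]$ and where $k=0$, the boundary value of $R$ is positive, so $m=0$. Where $k=\pm1$, the argument of $[k]$ tends to $\mp\pi$. So $R$ tends to $1-e^{x}$ through values whose imaginary part has the sign of $-k$. Thus $m=k\one_{x>0}$, which is (ii).

Apply (ii) with $Xe^{-r}$ in place of $X$ and compare the coefficients of $1/\zeta$ at infinity. This gives
\[
\int_0^1k\one_{x>r}\,dt=\frac{X}{X+e^r}\int_0^1k\,dt,\qquad \int_0^1k\one_{x\le r}\,dt=\frac{e^r}{X+e^r}\int_0^1k\,dt .
\]
Integrate the first identity over $r>0$ and the second over $r<0$. Their sum is (iii), because $\log(1+X)+\log(1+X^{-1})=2\log(X^{1/2}+X^{-1/2})$.
\end{proof}

\section{Square moves}\label{sec:square}

Let $f$ be a bounded face of $\Gamma$ whose boundary is a cycle $v_1v_2v_3v_4$, in counterclockwise order with $v_1$ white. Let $a,b,c,d$ be the weights of $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_1$, and put
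\[
D=ac+bd,\qquad X=X_f=\frac{ac}{bd}.
\]
The \emph{square move} \cite{Propp} produces a graph $\Gamma'$ as follows. We delete these four edges, draw a smaller square $f'=u_1u_2u_3u_4$ inside $f$, and join $u_i$ to $v_i$ by an edge of weight $1$. The edges $u_1u_2$, $u_2u_3$, $u_3u_4$, $u_4u_1$ receive the weights $c/D$, $d/D$, $a/D$, $b/D$. Since $u_1$ is black, $X_{f'}=1/X$.

The \emph{outer part} of a perfect matching of $\Gamma$ or $\Gamma'$ is its restriction to the common edges. Let $S$ be the set of corners $v_i$ that it leaves uncovered, and put $k=\frac12|S|-1$. Then $k=\kappa_f=-\kappa_{f'}$. The following table lists the weights of all completions of an outer part.
\[
\begin{array}{c|c|c|c}
S & k & \text{in }\Gamma & \text{in $\Gamma'$, multiplied by $D$}\\ \hline
\text{all corners} & 1 & ac,\ bd & D\\
\text{two adjacent corners} & 0 & a,\ b,\ c\text{ or }d & \text{the same}\\
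\emptyset & -1 & 1 & ac/D,\ bd/D
\end{array}
\]
Hence $Z=DZ'$, and the outer part has the same law in both graphs. The heights of the faces other than $f$ and $f'$ depend only on the outer part and agree in both graphs.

If $k=1$, we put $\sigma=1$ for the completion in $\Gamma$ with the larger $h_f$ and $\sigma=-1$ for the other one. If $k\ne1$, we put $\sigma=0$. We define $\sigma'$ in the same way from $h_{f'}$, so that $\sigma'\neq0$ exactly when $k=-1$.

\subsection{Change of the action}

Consider paths $M$ on $\Gamma$ and $M'$ on $\Gamma'$ with the same outer part at all times. They define step functions $k,\sigma,\sigma'$. Let $x$ be the function of Lemma \ref{lem:boole}, so that $x=x_f=-x_{f'}$. By \eqref{eq:variation}, the best choices are $\sigma=\sgn x$ and $\sigma'=-\sgn x$. We denote the sets of times at which they are not made by
\[
B=\{t:\sigma x<0\},\qquad B'=\{t:\sigma'x>0\}.
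\]
We call $M$ \emph{greedy} if $B$ has measure zero, and likewise for $M'$. By Lemma \ref{lem:boole}(i), every path of outer parts has a greedy completion in each graph, with at most twice as many intervals of constancy. We define the \emph{deficit} of a path by
\[
\delta(M):=\log Z-\A(M).
\]

\begin{proposition}\label{prop:deficit}
For paths with the same outer part,
\[
\delta(M)-\delta(M')=\int_B|x|\,dt-\int_{B'}|x|\,dt .
\]
\end{proposition}

\begin{proof}
Take two outer parts with uncovered sets $S_1,S_2$. Let $\bar\omega$ be the average of $\omega$ over all pairs of their completions, with equal weights. We claim that $\bar\omega$ is the same in $\Gamma$ and $\Gamma'$. The loops agree outside $f$, and they pass from outer to inner edges exactly at the corners in $S_1\triangle S_2$.
\begin{itemize}
\item If $S_1=S_2$, the only possible loop on the inner edges is the square. Its two orientations cancel in the average.
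\item If $|S_1\triangle S_2|=2$, the inner edges carry a single arc. If $S_1,S_2$ are complementary pairs, they carry two arcs, one joining the corners of each $S_i$. In both cases the loops in $\Gamma$ and $\Gamma'$ are isotopic.
\item If one of $S_1,S_2$ is empty and the other consists of all corners, there are two pairs of completions in each graph. In each graph they give the two non-crossing ways of joining the corners by two arcs.
\end{itemize}
This proves the claim. By Lemma \ref{lem:flip} and antisymmetry,
\begin{align*}
\omega(M_s,M_t)&=\bar\omega(s,t)+\tfrac12\big(\sigma(t)k(s)-\sigma(s)k(t)\big),\\
\omega(M'_s,M'_t)&=\bar\omega(s,t)-\tfrac12\big(\sigma'(t)k(s)-\sigma'(s)k(t)\big).
\end{align*}
Put $L=\log(X^{1/2}+X^{-1/2})=\log(D/\sqrt{abcd})$. The table shows that
\[
\log\nu(M_t)-\log\big(D\nu(M'_t)\big)=\tfrac12(\sigma+\sigma')\log X-Lk .
\]
Using \eqref{eq:swap}, we obtain
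\begin{align*}
\A(M)-\A(M')-\log D&=\frac12\int_0^1(\sigma+\sigma')x\,dt-L\int_0^1k\,dt\\
&=\frac12\int_0^1k|x|\,dt-L\int_0^1k\,dt-\int_B|x|\,dt+\int_{B'}|x|\,dt .
\end{align*}
The first two terms of the last line cancel by Lemma \ref{lem:boole}(iii).
\end{proof}

\subsection{Exchange relations}

We show that the functions $Q$ of greedy paths and the generating functions $E$ obey the same recursion. Let $n_a,n_b,n_c,n_d$ be the indicators of the four edges of $f$. By \eqref{eq:height}, the functions
\[
h_1=h_f-n_a,\quad h_2=h_f+n_b,\quad h_3=h_f-n_c,\quad h_4=h_f+n_d
\]
are the heights of the adjacent faces up to constants. We may also normalize $h_{f'}=h_1-\one_{u_1u_2\in M'}$. We write $Q_i$ and $E_i$ for the functions associated with $h_i$, and $|B|$ for the measure of $B$.

\begin{proposition}\label{prop:exchange}
For $\zeta>1$ we have
\begin{align}
Q_fQ_{f'}&=\frac{Q_1Q_3+X\lambda^{-1}Q_2Q_4}{1+X}\;e^{r},\qquad |r|\le\frac{|B|+|B'|}{\zeta-1},\label{eq:exQ}\\
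E_fE_{f'}&=\frac{E_1E_3+X\lambda^{-1}E_2E_4}{1+X}.\label{eq:exE}
\end{align}
\end{proposition}

\begin{proof}
Since $k=h_2+h_4-h_1-h_3-1$, we have $[k]=Q_2Q_4/(\lambda Q_1Q_3)$. Moreover,
\[
h_f+h_{f'}-h_1-h_3=n_c-\one_{u_1u_2\in M'}=\one_{\sigma=1}-\one_{\sigma'=-1}.
\]
This equals $k\one_{x>0}$ almost everywhere outside $B\cup B'$, and differs from it by one on $B\cup B'$. So \eqref{eq:exQ} follows from Lemma \ref{lem:boole}(ii).

For \eqref{eq:exE}, let $\langle\cdot\rangle$ be the expectation under the dimer measure tilted by $\lambda^{h_f}$. By \eqref{eq:height} this is again a dimer measure on $\Gamma$, and the weight of the face $f$ is now $\lambda X$. Kuo's condensation identity \cite{Kuo} states that
\[
Z\,Z_{1234}=Z_{12}Z_{34}+Z_{23}Z_{41}
\]
for all weights, where the subscripts list the corners deleted from $\Gamma$. It gives
\[
\langle n_an_c\rangle=\langle n_a\rangle\langle n_c\rangle+\lambda X\langle n_b\rangle\langle n_d\rangle .
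\]
Since also $\langle n_an_c\rangle=\lambda X\langle n_bn_d\rangle$, the tilted covariances satisfy
\[
\Cov(n_a,n_c)+\lambda X\Cov(n_b,n_d)=\langle n_an_c\rangle .
\]
Therefore
\[
\frac{E_1E_3+X\lambda^{-1}E_2E_4}{E_f^2}=\langle\lambda^{-n_a}\rangle\langle\lambda^{-n_c}\rangle+\frac X\lambda\langle\lambda^{n_b}\rangle\langle\lambda^{n_d}\rangle=\langle\Psi\rangle,
\]
where
\[
\Psi=\lambda^{-n_a-n_c}+X\lambda^{n_b+n_d-1}-(1-\lambda^{-1})^2n_an_c .
\]
It remains to show that $\Ex[\lambda^{h_f}\Psi]=(1+X)E_{f'}$. We check this conditionally on the outer part. Let $h$ be the smallest value of $h_f$ on its completions.
\begin{itemize}
\item If $S=\emptyset$, then $\Psi=1+X/\lambda$. The height $h_{f'}$ equals $h$ and $h-1$ with probabilities $\frac1{1+X}$ and $\frac X{1+X}$.
\item If $S$ is $\{v_1,v_2\}$ or $\{v_3,v_4\}$, then $\Psi=(1+X)/\lambda$ and $h_{f'}=h-1$.
\item If $S$ is $\{v_2,v_3\}$ or $\{v_4,v_1\}$, then $\Psi=1+X$ and $h_{f'}=h$.
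\item If $S$ consists of all corners, then $h_{f'}=h$. The conditional expectation of $\lambda^{h_f-h}\Psi$ is
\[
\frac{1+X\lambda}{1+X}+\frac{X\lambda}{1+X}\Big(\frac{2+X}{\lambda}-1\Big)=1+X .
\]
\end{itemize}
In each case the two sides agree.
\end{proof}

\section{Reduction to the empty graph}

We prove Theorems \ref{thm:main1} and \ref{thm:main2} by induction along square moves. The induction hypothesis is the following.

\begin{definition}
A plane bipartite graph is \emph{good} if it has three properties.
\begin{enumerate}[(a)]
\item For all positive weights, every path has $\delta\geq0$.
\item There is a number $J$ such that, for all positive weights, some path with at most $J$ jumps has $\delta=0$.
\item For every sequence of weights and paths with a bounded number of jumps and with $\delta\to0$, we have $Q_g/E_g\to1$ for every face $g$ and every $\zeta>1$.
\end{enumerate}
\end{definition}

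The empty graph is good. We call the following operations \emph{reductions}: deleting an edge that lies in no perfect matching, deleting an isolated edge with its end points, and contracting the two edges at a vertex of degree two with distinct neighbours. In the last case, the remaining edges at each neighbour are multiplied by the weight of the contracted edge at the other neighbour. A reduction gives a bijection of perfect matchings. It preserves $\omega$ and the heights, and it preserves the weights up to a common factor. So a graph is good if and only if its reduction is good.

\begin{lemma}\label{lem:goodmove}
If $\Gamma'$ arises from $\Gamma$ by a square move and $\Gamma'$ is good, then $\Gamma$ is good.
\end{lemma}

\begin{proof}
Given a path $M$ on $\Gamma$, let $M'$ be the greedy path on $\Gamma'$ with the same outer part. By Proposition \ref{prop:deficit},
\begin{equation}\label{eq:deficits}
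\delta(M)=\delta(M')+\int_B|x|\,dt\geq0,
\end{equation}
which is (a). Conversely, start with a path $M'$ of deficit zero and let $M$ be greedy. Then $\delta(M)\le\delta(M')=0$, which gives (b).

For a sequence as in (c), both terms in \eqref{eq:deficits} tend to zero. So $Q_g/E_g\to1$ for all faces $g$ of $\Gamma'$. If $k$ has at most $m$ intervals of constancy, then Lemma \ref{lem:boole}(i) gives, for every $\eta>0$,
\[
|B|\le\frac{m\eta}2+\frac1\eta\int_B|x|\,dt .
\]
Hence $|B|\to0$. All terms in \eqref{eq:exQ} and \eqref{eq:exE} are positive, so the ratio of their right-hand sides tends to $1$ regardless of the behaviour of $X$. Thus $Q_f/E_f\to1$.
\end{proof}

\begin{lemma}\label{lem:goodsub}
Let $\Gamma$ have a perfect matching and arise from a good graph $\hat\Gamma$ by deleting edges. Then $\Gamma$ is good.
\end{lemma}

\begin{proof}
Give the deleted edges the weight $\epsilon<1$. A path on $\Gamma$ is a path on $\hat\Gamma$ with the same action and heights. As $\epsilon\to0$, the partition function and the functions $E_g$ of $\hat\Gamma$ converge to those of $\Gamma$. This gives (a). It also gives (c), by choosing $\epsilon$ small enough for each term of the sequence.

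For (b), take paths $M^\epsilon$ on $\hat\Gamma$ with deficit zero and at most $J$ jumps. Their actions are at least $\log Z(\Gamma)$. Along a subsequence they run through the same matchings and their jump times converge. The double integrals then converge as well. The deleted edges contribute at most $\tau_\epsilon\log\epsilon\le0$ to the action, where $\tau_\epsilon$ is the time during which one of them is used. The other terms are bounded, so $\tau_\epsilon\to0$. The limit is therefore a path on $\Gamma$, and its action is at least $\log Z(\Gamma)$.
\end{proof}

Let $A_n$ be the Aztec diamond graph. It is the subgraph of the square grid induced on the points $(p,q)\in(\mathbb{Z}+\frac12)^2$ with $|p|+|q|\le n$. The next lemma is a form of the known fact that planar bipartite graphs are matching minors of grids \cite{GKW}. We include a proof because we need to keep the embedding.

\begin{lemma}\label{lem:embed}
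Up to isotopy, reductions and their inverses, every finite plane bipartite graph with a perfect matching arises from some $A_n$ by deleting edges.
\end{lemma}

\begin{proof}
After reductions, all degrees are at least two. By splitting vertices and subdividing edges, we make the graph simple with degrees at most three. Fix a perfect matching and replace each of its edges by a path of three edges. The end edges of these paths form a perfect matching $N$. Direct all other edges from black to white and shrink each edge of $N$ to a point. We obtain a plane directed graph $H$ with degrees at most three, in which each vertex has an incoming and an outgoing edge.

Now do the same in $\mathbb{Z}^2$ with the matching that joins $(2i,j)$ to $(2i+1,j)$. After shrinking, the rows are directed alternately to the left and to the right, and vertical neighbours are joined by one edge in each direction. Keep the upward edges for even $i$ and the downward edges for odd $i$. The result is the Manhattan lattice of alternating one-way streets.

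Each vertex of this lattice has two consecutive incoming and two consecutive outgoing edges. So we can draw $H$, with disjoint smooth arcs, in such a way that its edges follow the streets in the right direction near its vertices. If the lattice is fine enough, each arc can be followed by a directed lattice path in a thin neighbourhood. Thus the Manhattan lattice contains a subdivision of $H$.

Undoing the shrinking, we find our graph in the square grid, with edges replaced by paths of odd length. The other vertices of a large square of even side $n$ are covered by matching edges, which we keep as isolated edges. This square is the central part of $A_n$. The four remaining corners of $A_n$ consist of rows or columns of even length, so they too can be covered by isolated edges.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
The edges of $A_n$ are partitioned into the boundaries of $n^2$ square faces. Apply the square move to each of them. The original vertices then have degree one or two, and the corresponding reductions produce $A_{n-1}$. This is domino shuffling \cite{EKLP,Propp}. Since $A_0$ is empty, Lemma \ref{lem:goodmove} shows that every $A_n$ is good. By Lemmas \ref{lem:goodsub} and \ref{lem:embed}, every graph is good.

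Properties (a) and (b) give $\log Z=\max\A$. Let $M$ be any maximizer. Property (c) for the constant sequence gives $Q_f=E_f$ for every face. By \eqref{eq:bracket}, this determines all heights along the path, so the maximizer is unique. Since $E_f$ is a Laurent polynomial, the exponents of the factors $t+(1-t)\lambda$ are non-negative. Hence the heights are non-decreasing and $E_f$ has the stated form.

Differentiating $Q_f=E_f$ at $\lambda=1$ gives $\int_0^1h_f(M_t)\,dt=\Ex h_f$. By \eqref{eq:height}, each edge is occupied for a time equal to its probability. So the first term of \eqref{eq:action} is $\Ex\log\nu$. The second is then $\log Z-\Ex\log\nu$, which is the entropy.
\end{proof}

\section{Local equations and a discrete Ricci flow}\label{sec:local}

In this section $\Gamma$ is elementary. Such a graph has no cut vertex \cite{LP}, so its faces are bounded by simple cycles. Summing \eqref{eq:height} over $\partial f$ gives
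\begin{equation}\label{eq:kappa}
\kappa_f(M)=\kappa_f(M_-)+\sum_g\varepsilon_{fg}h_g(M).
\end{equation}
Hence the left-hand side of \eqref{eq:local} is $X_f[\kappa_f(M_\bullet)]$.

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Consider a simple path with jumps $t_1<\dots<t_m$, and suppose that $h_f$ jumps at $t_i$. Then $\kappa_f(M_s)=1$ for $s$ near $t_i$. The corresponding zero of $Q_f$ is $\zeta=t_i$, and there $X_f[\kappa_f(M_\bullet)]=-e^{x_f(t_i)}$. By \eqref{eq:variation}, we have $\partial\A/\partial t_i=-x_f(t_i)$. Thus \eqref{eq:local} says exactly that $\A$ is critical with respect to the jump times. In particular, it holds for a simple maximizer.

Conversely, assume \eqref{eq:local}. By Lemma \ref{lem:flip}, for every perfect matching $N$
\[
\omega(M_s,N)=\omega(M_-,N)-\sum_f\kappa_f(N)h_f(M_s),
\]
where the sum is over bounded faces. Consider the rational function
\[
W(\lambda):=\sum_N\nu(N)\,[\omega(M_\bullet,N)]=\sum_N\nu(N)\,\lambda^{\omega(M_-,N)}\prod_fQ_f(\lambda)^{-\kappa_f(N)} .
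\]
We claim that it is constant. At a zero of $Q_f$, only the terms with $\kappa_f(N)=1$ have a pole, and this pole is simple. These terms come in pairs $N$, $N+\partial f$. By Lemma \ref{lem:flip}, the ratio of the two terms in a pair is $X_f[\kappa_f(M_\bullet)]$. This equals $-1$ at the pole, so the residues cancel.

All loops of $N-M_-$ are counterclockwise, since adding a clockwise one to $M_-$ would give a lower matching. Hence $\omega(M_-,N)\geq1$ for $N\neq M_-$. So $W$ is finite at $\lambda=0$, where only the term $N=M_-$ survives. Similarly, the term of $N$ has degree $\omega(M_+,N)\le0$ at infinity. Thus $W$ is constant, and $W(1)=W(0)$ reads
\begin{equation}\label{eq:endpoint}
\log Z=\log\nu(M_-)+\int_0^1\frac{\omega(M_-,M_s)}{s}\,ds .
\end{equation}

Now let the initial time $t_0=0$ vary as well, so that the integrals in \eqref{eq:action} are taken over $[t_0,1]$. The action is homogeneous of degree one in $1-t_0,\dots,1-t_m$, and its derivatives in $t_1,\dots,t_m$ vanish. Euler's identity gives $\A=-\partial\A/\partial t_0$ at $t_0=0$. This is the right-hand side of \eqref{eq:endpoint}. So the path is the maximizer.

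It remains to prove the last statement. We claim that $ZE_f$ is irreducible as a polynomial in $\lambda$ and the edge weights. It is homogeneous of degree one in the weights at each vertex, so in any factorization these weights occur in a single factor. Since $\Gamma$ is elementary, one factor is then free of all weights. It divides the coefficient of $\nu(M_-)$, which is $1$.

The convex hull of the perfect matchings consists of all non-negative edge functions with sum one at each vertex. It contains a strictly positive function, which can be perturbed by a small multiple of any $\partial f$. So the heights of the bounded faces are non-constant and pairwise different. Hence the polynomials $ZE_f$ have positive degree in $\lambda$ and are pairwise non-proportional. Their discriminants and resultants in $\lambda$ do not vanish identically. Where these are non-zero, the maximizer is simple by Theorem \ref{thm:main2}.
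\end{proof}

The quantity $\Ex\kappa_f$ is a curvature. Suppose that all edge probabilities $p_e$ are below $\frac12$. To each edge attach a rhombus with angle $2\pi p_e$ at its end points and angle $\pi-2\pi p_e$ at its two faces. The rhombi form a surface which is flat at the vertices of $\Gamma$ and has curvature $2\pi\Ex\kappa_f$ at $f$.

The dimer measure depends only on the face weights $X_f$, and these can take any positive values. So the equation $\frac{d}{du}\log X_f=\Ex\kappa_f$ defines a discrete Ricci flow. Its right-hand side is a non-local function of the weights. Nevertheless it can be integrated, and it tilts the laws of all heights at once.

\begin{corollary}\label{cor:flow}
Suppose $\Gamma$ is elementary. For $\mu>0$, let $\Ex^\mu$ be the expectation for the face weights
\[
X_f(\mu)=X_f\,\mu^{\kappa_f(M_-)}\prod_gE_g(\mu)^{\varepsilon_{fg}} .
\]
Then for all bounded faces $f$
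\[
\Ex^\mu\big[\lambda^{h_f}\big]=\frac{E_f(\mu\lambda)}{E_f(\mu)},\qquad \mu\frac{d}{d\mu}\log X_f(\mu)=\Ex^\mu\kappa_f ,
\]
and
\begin{equation}\label{eq:liouville}
\Var h_f=\sum_g\Cov(h_f,h_g)\,\Ex\kappa_g .
\end{equation}
\end{corollary}

\begin{proof}
By continuity we may assume that the maximizer is simple. Dividing all zeros of the $E_f$ by $\mu$ preserves their order. So the polynomials $E_f(\mu\lambda)/E_f(\mu)$ belong to a simple path, which differs from the maximizer only in its jump times. They satisfy \eqref{eq:local} for the weights $X_f(\mu)$. Theorems \ref{thm:main3} and \ref{thm:main2} give the first identity.

In particular, $\Ex^\mu h_f=\mu\frac d{d\mu}\log E_f(\mu)$. Together with \eqref{eq:kappa}, this gives the second identity. Finally, the derivative of $\Ex^\mu h_f$ at $\mu=1$ is $\Var h_f$ by the first identity. By the second, it is the right-hand side of \eqref{eq:liouville}.
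\end{proof}

Equation \eqref{eq:liouville} says that the inverse of the covariance matrix sends the variance to the curvature. This is an exact counterpart of the classical fact that the Laplacian of the regularized Green's function on the diagonal contains the Gaussian curvature.

\section{Determinant of the discrete Laplacian}

\subsection{Planar graphs}

For Temperley graphs, the pairing $\omega$ is a standard symplectic form. At the white vertex on an edge $e$ of $G$, label the four half-edges counterclockwise by $1,\mathbf{i},-1,-\mathbf{i}$, where $\pm1$ are the halves of $e$. Let $\xi_e(M)$ be the label of the half-edge used by $M$.

If $G$ is a finite connected plane graph, we remove from its Temperley graph the unbounded face and one vertex $v_0$ of that face. The perfect matchings then correspond to the spanning trees of $G$ \cite{KPW}. The label $\xi_e$ records whether $e$ belongs to the tree or to the dual tree, and on which side the root lies. By the matrix-tree theorem, $Z=\det\Delta_0$, where $\Delta_0$ is the Laplacian with the row and column of $v_0$ deleted.

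\begin{lemma}\label{lem:temperley}
Let $M,M'$ be perfect matchings of a Temperley graph. In the case of a torus, assume that $M'-M$ is null-homologous. Then
\[
\omega(M,M')=\frac12\sum_e\Im\big(\xi_e(M)\,\overline{\xi_e(M')}\big).
\]
\end{lemma}

\begin{proof}
Let $R$ be a disk or an annulus bounded by loops of $M'-M$ and lying on their left. It is a union of $F$ quadrilaterals, each with two white corners. Its interior vertices are matched among themselves, so there are $m$ of each colour. Its boundary has $n$ vertices of each colour. Euler's formula gives $F=2m+n-\chi(R)$.

Let $q_e\in\{1,2,3\}$ be the number of corners of $R$ at a white boundary vertex $e$. Counting white corners gives $2F=4m+\sum q_e$. Hence $\sum(2-q_e)=2\chi(R)$. On the other hand,
\[
2-q_e=\sin(q_e\pi/2)=\Im\big(\xi_e(M)\,\overline{\xi_e(M')}\big).
\]
So a counterclockwise contractible loop contributes $1$ to the right-hand side of the lemma, and by antisymmetry a clockwise one contributes $-1$. The non-contractible loops can be grouped into pairs of opposite orientation. Each pair bounds an annulus and contributes $0$.
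\end{proof}

Theorem \ref{thm:main1} now writes the determinant as a sum over edges.

\begin{corollary}
For every finite connected plane graph with positive edge weights $c$,
\[
\log\det\Delta_0=\max\sum_e\bigg(\big|\{t:\xi_e(t)=\pm1\}\big|\log c_e+\frac12\iint_{s<t}\frac{\Im\big(\xi_e(s)\overline{\xi_e(t)}\big)}{t-s}\,ds\,dt\bigg),
\]
where the maximum is over all paths of spanning trees.
\end{corollary}

\subsection{Tori}

We recall some facts about a bipartite cell decomposition $\Gamma$ of the torus. Let $K(z)$ be its Kasteleyn matrix with multipliers $z\in\mathbb{T}^2$. The Kasteleyn matrix of $\Gamma_n$ is unitarily equivalent to the direct sum of the $K(z)$ with $z_1^n=z_2^n=1$. By \cite{KOS},
\[
\mathcal{F}:=\lim_{n\to\infty}\frac{\log Z(\Gamma_n)}{n^2}=\int_{\mathbb{T}^2}\log|\det K(z)|\,dz .
\]
For a Temperley graph with suitable Kasteleyn signs, $|\det K(z)|=\det\Delta(z)$ \cite{Kenyon2002,GK}. In this case $\mathcal{F}=\log\det\Delta$.

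\begin{proof}[Proof of Theorem \ref{thm:main4}]
It suffices to prove the formula for $\mathcal{F}$. After replacing edges by paths of odd length, we may assume that $\Gamma$ is drawn with straight edges on $\mathbb{R}^2/\mathbb{Z}^2$, with no vertex on the boundary of the unit square.

The boundary of the square $[0,n]^2$ crosses $O(n)$ edges of $\Gamma_n$. Fix the most probable configuration on these edges. Deleting them and the vertices covered by this configuration, we obtain a plane graph with partition function at least $e^{-O(n)}Z(\Gamma_n)$. Its maximizer, completed by the fixed configuration, is a path on $\Gamma_n$ with action at least $\log Z(\Gamma_n)-O(n)$. So the supremum is at least $\mathcal{F}$.

For the converse, we may replace $\Gamma$ by a cover and consider a path $M$ on $\Gamma$ itself. Lift it to the plane. Glue the square $[0,n]^2$ to its mirror image along the boundary, and exchange the colours in the mirror image. Each edge that leaves the square from a vertex now joins this vertex to its mirror image. Edges with no end point in the square are discarded. Placing infinity on the seam, we obtain a plane bipartite graph $\hat\Gamma$, and $M$ induces a path $\hat M$ on it.

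A loop inside the square and its mirror image have the same orientation, since the reflection and the exchange of colours each reverse it. Only $O(n)$ loops meet the seam. The jump times do not depend on $n$, so Theorem \ref{thm:main1} gives
\[
2n^2\A(M)-O(n)\le\A(\hat M)\le\log Z(\hat\Gamma)\le2\log\max_IZ_I+O(n).
\]
Here $I$ runs over the sets of vertices in the square that are incident to edges leaving it, and $Z_I$ is the partition function of the graph induced on the other vertices of the square.

A cycle of this induced graph encloses no vertex of $I$. So its alternating cycles enclose an even number of vertices of the periodic graph, and the Kasteleyn signs remain valid for it. Thus a non-zero $Z_I$ is the absolute value of a minor of the Kasteleyn matrix of $\Gamma_{n+C}$, for a constant $C$. This minor omits $O(n)$ rows and columns. A minor of size $r$ is bounded by the product of the $r$ largest singular values. Hence for $0<\eta<1$
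\[
Z_I\le\eta^{-O(n)}\prod_z\prod_j\max(s_j(z),\eta),
\]
where $s_j(z)$ are the singular values of $K(z)$ and $z$ runs over the pairs of $(n+C)$-th roots of unity. Letting $n\to\infty$, we obtain
\[
\A(M)\le\int_{\mathbb{T}^2}\sum_j\log\max(s_j(z),\eta)\,dz .
\]
As $\eta\to0$, the right-hand side decreases to $\mathcal{F}$.
\end{proof}

\section{Example on isoradial tori}

We explain how Theorem \ref{thm:kenyon} fits into Theorem \ref{thm:main4}. In an isoradial pattern, each edge $e$ is the diagonal of a rhombus with angle $2\theta_e$ at the end points of $e$, and $c_e=\tan\theta_e$. On the Temperley graph, put $p=\theta_e/\pi$ on the halves of $e$ and $p=\frac12-\theta_e/\pi$ on the halves of its dual edge. Then $p$ sums to one at every vertex.

The flux of $p$ through a curve running just to the left of a simple closed path in $G$ is, up to sign, the total turning of that path divided by $2\pi$. On a Euclidean torus this is an integer. So the faces of the Temperley graph can be labelled by $\phi_f\in\mathbb{R}/\mathbb{Z}$ such that $\phi_{l}-\phi_{r}=p$ across every edge. At each vertex, the arcs $[\phi_r,\phi_r+p)$ of the incident edges tile the circle.

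For an integer $N>0$, let $M_t$ consist of the edges whose arcs contain $-Nt$. This is a path of homologous perfect matchings. Each $\xi_e$ makes $N$ clockwise turns. Up to a shift in time, $\overline{\xi_e(t)}=\psi(2\pi Nt)$, where
\[
\psi=1\ \text{ on }(-\theta_e,\theta_e),\qquad \psi=\mathbf{i}\ \text{ on }(\theta_e,\pi-\theta_e),\qquad \psi(u+\pi)=-\psi(u).
\]
The Fourier coefficients of $\psi$ vanish for even $m$, and for odd $m$ they are
\[
\psi_m=\frac{2}{\pi m}(\cos m\theta_e+\sin m\theta_e).
\]
The Hilbert transform is the Fourier multiplier $-\mathbf{i}\sgn$. It is bounded on $L^2$, so we may approximate $\psi$ by trigonometric polynomials. As $N\to\infty$, we find
\begin{align*}
\frac12\iint_{s<t}\frac{\Im\big(\xi_e(s)\overline{\xi_e(t)}\big)}{t-s}\,ds\,dt\ \longrightarrow\ \frac\pi4\sum_m\sgn(m)|\psi_m|^2&=\frac2\pi\sum_{m>0\text{ odd}}\frac{\sin2m\theta_e}{m^2}\\
&=\frac2\pi\Big(\Lambda(\theta_e)+\Lambda(\tfrac\pi2-\theta_e)\Big).
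\end{align*}
The weight term of $e$ is $\frac2\pi\theta_e\log\tan\theta_e$. By Lemma \ref{lem:temperley}, the action converges to the right-hand side of Theorem \ref{thm:kenyon}. So Kenyon's formula says precisely that uniform rotation is a maximizing sequence for isoradial patterns.

\begin{thebibliography}{99}

\bibitem{BBS} A.~I. Bobenko, N.~Bobenko and Yu.~B. Suris, \emph{Dimers and M-curves}, arXiv:2402.08798.

\bibitem{Boole} G.~Boole, \emph{On the comparison of transcendents, with certain applications to the theory of definite integrals}, Philos. Trans. Roy. Soc. London 147 (1857).

\bibitem{BCdT} C.~Boutillier, D.~Cimasoni and B.~de Tili\`ere, \emph{Minimal bipartite dimers and higher genus Harnack curves}, Probab. Math. Phys. 4 (2023).

\bibitem{BdTR} C.~Boutillier, B.~de Tili\`ere and K.~Raschel, \emph{The $Z$-invariant massive Laplacian on isoradial graphs}, Invent. Math. 208 (2017).

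\bibitem{CKP} H.~Cohn, R.~Kenyon and J.~Propp, \emph{A variational principle for domino tilings}, J. Amer. Math. Soc. 14 (2001).

\bibitem{dT} B.~de Tili\`ere, \emph{Partition function of periodic isoradial dimer models}, Probab. Theory Related Fields 138 (2007).

\bibitem{EKLP} N.~Elkies, G.~Kuperberg, M.~Larsen and J.~Propp, \emph{Alternating-sign matrices and domino tilings I, II}, J. Algebraic Combin. 1 (1992).

\bibitem{FR} E.~Frenkel and N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal{W}$-algebras}, Contemp. Math. 248 (1999).

\bibitem{GKW} A.~C. Giannopoulou, S.~Kreutzer and S.~Wiederrecht, \emph{Excluding a planar matching minor in bipartite graphs}, J. Combin. Theory Ser. B 164 (2024).

\bibitem{GK} A.~B. Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

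\bibitem{Gurvits} L.~Gurvits, \emph{Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation}, arXiv:1106.2844.

\bibitem{Kenyon2002} R.~Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs}, Invent. Math. 150 (2002).

\bibitem{KLRR} R.~Kenyon, W.~Y. Lam, S.~Ramassamy and M.~Russkikh, \emph{Dimers and circle patterns}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{KOS} R.~Kenyon, A.~Okounkov and S.~Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163 (2006).

\bibitem{KPW} R.~Kenyon, J.~Propp and D.~Wilson, \emph{Trees and matchings}, Electron. J. Combin. 7 (2000).

\bibitem{Kuo} E.~H. Kuo, \emph{Applications of graphical condensation for enumerating matchings and tilings}, Theoret. Comput. Sci. 319 (2004).

\bibitem{Lam2021} W.~Y. Lam, \emph{Quadratic differentials and circle patterns on complex projective tori}, Geom. Topol. 25 (2021).

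\bibitem{Lam2024} W.~Y. Lam, \emph{Space of circle patterns on tori and its symplectic form}, arXiv:2406.06733.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer, \emph{Matching theory}, North-Holland, 1986.

\bibitem{MOY} H.~Murakami, T.~Ohtsuki and S.~Yamada, \emph{Homfly polynomial via an invariant of colored plane graphs}, Enseign. Math. 44 (1998).

\bibitem{Polyakov} A.~M. Polyakov, \emph{Quantum geometry of bosonic strings}, Phys. Lett. B 103 (1981).

\bibitem{Propp} J.~Propp, \emph{Generalized domino-shuffling}, Theoret. Comput. Sci. 303 (2003).

\bibitem{Schrijver} A.~Schrijver, \emph{Counting 1-factors in regular bipartite graphs}, J. Combin. Theory Ser. B 72 (1998).

\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{An extension of a theorem of Marcinkiewicz and some of its applications}, J. Math. Mech. 8 (1959).

\bibitem{TZ} P.~G. Zograf and L.~A. Takhtadzhyan, \emph{A local index theorem for families of $\bar\partial$-operators on Riemann surfaces}, Russian Math. Surveys 42 (1987).

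\end{thebibliography}

\end{document}
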